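\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Qr}{\mathbb Q}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\Lb}{\overline{\mathcal L}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\col}{col}
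\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks[1]

\begin{document}
\title{Sharp Actuation Limits for Extremum Seeking of Unknown Controlled Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The input power needed to regulate a diffusion from a single cost measurement is characterized by matching upper and lower bounds. A sinusoidal extremum-seeking controller is shown to regulate a class of unknown, nonlinear, possibly unstable plants, globally and over an infinite horizon, with an explicit power bound. The leading term of this bound, including its constant, cannot be improved over the class by any causal controller, even one that knows the plant and reads the cost without noise. Two exact laws are obtained for isotropic cost and noise of intensity $\sigma$. Stabilizing $n$ modes with growth rate $a$ takes power $(2+o(1))a\sigma^2n^2$ as $n\to\infty$, which is $n$ times what suffices under state feedback. When $m$ actuated coordinates are accompanied by a passive state $y$, mean-square accuracy $\eps$ takes power $(1+o(1))m^3\sigma^4(\E|y|^{2/3})^3\eps^{-2}$ as $\eps\to0$, against order $\eps^{-1}$ under state feedback. The lower bounds follow from a curvature-corrected Fisher information on the level sets of the cost, whose drift has no term linear in the input apart from the information gained by probing. The lower bound of order $\eps^{-2}$ extends to general smooth costs unless the sensor noise is of order $\eps^2$ or smaller. The optimal small-error power law of an intensity-only hydrodynamic trap is obtained in closed form.
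\end{abstract}

\section{Introduction}\label{secI}

Extremum seeking control (ESC) optimizes a plant of unknown model by probing its input and observing one performance signal. The classical theory treats plants that are stable under constant inputs \cite{KrsticWang2000,Tan2006}. Lie-bracket designs \cite{Durr2013,ScheinkerKrstic2013} and proportional--integral designs \cite{GuayDochain2017,GuayDochain2026} also stabilize unstable plants, and the probing frequency can be adapted on line \cite{Suttner2019}. Random dithers and noisy sensors are studied in \cite{LiuKrstic2012,Stankovic2010}, and Brownian motion serves as part of the algorithm in \cite{Scheinker2026,Abdelgalil2026}.

Guay, Wang, Cao, and Damjanovic \cite{Guay2026} formulated ESC for plants that are themselves driven by Brownian noise. For a dual-mode controller of frequency $\omega$, they prove a mean-square error bound of order $\sigma^2+\omega^{-1}$, valid until exit from a certified region. Their probing power grows in proportion to $\omega$, and they leave sensing and actuation constraints to future work. This raises a question that the analysis of a particular controller cannot answer: how much actuation is unavoidable when only the cost is measured, and does extremum seeking use more than that?

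Limits of this kind are known for other information patterns. They include power thresholds under state feedback \cite{Cetinkaya2021}, data-rate and signal-to-noise thresholds for feedback over a channel \cite{NairEvans2004,Braslavsky2007}, and variational bounds for general sensors in discrete time \cite{Pacelli2026}. In static optimization, replacing gradients by function values is known to cost a dimensional factor \cite{Shamir2013,Duchi2015}. The closest control problem is regulation from a magnitude measurement, a dual control problem in the sense of Feldbaum \cite{Feldbaum1960}. For the scalar discrete-time integrator, Alspach \cite{Alspach1972} approximates the information state and Kjellqvist \cite{Kjellqvist2024} gives a suboptimal minimax policy. We are not aware of earlier matching bounds on the power required by cost feedback.

The present paper provides such bounds. The mechanism is that process noise makes the cost rough. A probing input must be detected in the increments of the cost, against its own Brownian fluctuations, and a higher frequency does not make this easier. Specifically:
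\begin{enumerate}
\item[(i)] A smooth model-free controller achieves any prescribed long-run mean-square accuracy on a class of nonlinear plants, from every initial state and without stopping at an exit time. Its power is bounded by an explicit formula (Theorem~\ref{thm:upper}).
\item[(ii)] For $\dd X=(aX+u)\dd t+\sigma\dd B$ in $\R^n$, $n\ge4$, every controller that observes $|X|$ and achieves accuracy $\eps$ uses power at least
\[
(n-1)(n-3)\sigma^2\big[2a+(n-4)\sigma^2/\eps\big].
\]
The controller in (i) attains this value to leading order in high dimension (Theorem~\ref{thm:full} and Corollary~\ref{cor:full}).
\item[(iii)] For isotropic cost and noise, nonlinear drift, and a passive subsystem, the optimal power is determined with its exact constant as $\eps\to0$, in every dimension $n\ge2$ (Theorem~\ref{thm:passive}).
\item[(iv)] For general smooth costs and sensor noise $\nu$, accuracy and power $\cP$ obey $\eps^2(1+\cP+\nu^{-1})\ge c$ whenever the passive state affects the cost (Theorem~\ref{thm:general}).
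\end{enumerate}
Thus sinusoidal probing and demodulation are asymptotically optimal among all causal strategies, and knowledge of the drift does not reduce the leading-order power.

Several tools are borrowed. Fisher-information methods for filtering go back to \cite{Bobrovsky1976,MayerWolf1984}, the dissipation identity on the sphere belongs to the Bakry--\'Emery calculus \cite{BGL2014}, and the averaging argument is the perturbed test function method \cite{Kushner1984}. The main new ingredient is the balance law of Proposition~\ref{prop:balance}.

Sections~\ref{secII} and~\ref{secIII} contain the preliminaries and the problem. The controller is given in Section~\ref{secIV} and analyzed in Section~\ref{secV}. Section~\ref{secVI} derives the information balance, from which Section~\ref{secVII} obtains the actuation limits. Section~\ref{secVIII} treats the trap of \cite{Guay2026}, and Section~\ref{secIX} concludes.

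\section{Preliminaries}\label{secII}

We write $|\cdot|$, $\|\cdot\|$, and $\|\cdot\|_F$ for the Euclidean, operator, and Frobenius norms. A function is \emph{tempered} if it is smooth and it and each of its derivatives have polynomial growth. Positive constants $c,C$ can change from line to line. For a nonnegative process $F$, set
\[
\avg F=\limsup_{T\to\infty}\frac1T\,\E\int_0^TF_t\,\dd t .
\]
This long-run average is subadditive and satisfies H\"older's inequality.

\subsection{Fisher information on the sphere}
Let $\Sph$ be the unit sphere of $\R^n$, $n\ge2$, with points $\vartheta$. For functions on $\Sph$, the operators $\nabla,\nabla^2,\dv,\Delta$ are intrinsic, and integrals use surface measure. For smooth $\rho>0$, put $\psi=\log\rho$ and $\cJ(\rho)=\int\rho|\nabla\psi|^2$. We first record the standard variations of $\cJ$.

\begin{lemma}\label{lem:variations}
For a smooth function $\alpha$ and a smooth tangent field $A$,
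\begin{align}
\cJ'[\alpha\rho]&=\int\rho\,(\alpha|\nabla\psi|^2+2\nabla\alpha\cdot\nabla\psi),\qquad
\tfrac12\cJ''[\alpha\rho,\alpha\rho]=\int\rho|\nabla\alpha|^2,\label{eq:var1}\\
\cJ'[-\dv(\rho A)]&=-2\int\rho\,\big(\nabla A(\nabla\psi,\nabla\psi)+\nabla\psi\cdot\nabla\dv A\big),\label{eq:var2}\\
\cJ'[\Delta\rho]&=-2\int\rho\,\big(\|\nabla^2\psi\|_F^2+(n-2)|\nabla\psi|^2\big).\label{eq:var3}
\end{align}
\end{lemma}
\begin{proof}
The identity
\[
\cJ((1+t\alpha)\rho)=\int\rho\Big[(1+t\alpha)|\nabla\psi|^2+2t\nabla\alpha\cdot\nabla\psi+\frac{t^2|\nabla\alpha|^2}{1+t\alpha}\Big]
\]
gives \eqref{eq:var1}. Substitute $\alpha=-\dv A-A\cdot\nabla\psi$ and integrate the term $\alpha|\nabla\psi|^2$ by parts. The two Hessian terms cancel, which gives \eqref{eq:var2}. With $\alpha=\Delta\psi+|\nabla\psi|^2$, integration by parts gives $\int\rho(2\nabla\psi\cdot\nabla\Delta\psi-\Delta|\nabla\psi|^2)$. Bochner's formula, with Ricci curvature $n-2$, yields \eqref{eq:var3}.
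\end{proof}

The next lemma shows that concentration forces a large dissipation in \eqref{eq:var3}.

\begin{lemma}\label{lem:hessian}
Let $\int\rho=1$, $1\le m<n$, $H^2=\int\rho\|\nabla^2\psi\|_F^2$, and $s=\int\rho\,(\vartheta_1^2+\dots+\vartheta_m^2)$. With $C$ depending only on $n$,
\[
H\ge\cJ(\rho)/\sqrt{n-1},\qquad H\ge m^{3/2}/s-C.
\]
\end{lemma}
\begin{proof}
The first bound follows from $\int\rho\Delta\psi=-\cJ(\rho)$. For the second, let $E_i=\nabla\vartheta_i$ and $\Pi=\sum_{i\le m}E_i\otimes E_i$. The Gram matrix $(\delta_{ij}-\vartheta_i\vartheta_j)_{i,j\le m}$ lies between $0$ and $I_m$, so $\|\Pi\|_F\le\sqrt m$. With $J_m=\sum_{i\le m}\int\rho(E_i\cdot\nabla\psi)^2$, two integrations by parts give
\[
\int\rho\,\Pi:\nabla^2\psi=-J_m+\int\rho\,\dv\dv\Pi .
\]
Hence $\sqrt mH\ge J_m-C$. Since $\dv(\vartheta_iE_i)=1-n\vartheta_i^2$, we also have $\sum_{i\le m}\int\rho\,\vartheta_iE_i\cdot\nabla\psi=ns-m$. Cauchy--Schwarz gives $J_m\ge(m-ns)^2/s\ge m^2/s-2mn$.
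\end{proof}

\section{Problem Formulation}\label{secIII}

Consider a plant with state $X=\col(x,y)\in\R^m\times\R^{n-m}$,
\begin{equation}\label{eq:plant}
\begin{aligned}
\dd x_t&=[f(X_t)+u_t]\dd t+\Sigma_1(X_t)\dd B_t,\\
\dd y_t&=g(X_t)\dd t+\Sigma_2(X_t)\dd B_t,\qquad Y_t=h(X_t),
\end{aligned}
\end{equation}
and put $\Sigma=\col(\Sigma_1,\Sigma_2)$. The vector $x$ is the deviation from the optimum along the input directions. The passive state $y$ is absent if $m=n$. The quadratic-variation rate of the cost is $q=|\Sigma\T\nabla h|^2$. The initial state has a nondegenerate Gaussian law, with arbitrary mean and arbitrarily small covariance.

\begin{assumption}\label{ass:smooth}
The maps $f,g,\Sigma,h$ are tempered, and $h(X)\ge c|X|^{c}-C$ for some $c,C>0$.
\end{assumption}

This assumption is in force throughout.

\begin{definition}\label{def:controller}
A \emph{cost-feedback controller} is a progressively measurable functional $u_t=U(t,Y_{[0,t]},\xi)$, where the random element $\xi$ is independent of $(X_0,B)$, such that \eqref{eq:plant} has a weak solution on $[0,\infty)$ with $\E\int_0^T|u_t|^2\dd t<\infty$ for all $T$. Its error and power are
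\[
\cE=\avg{|x|^2},\qquad\cP=\avg{|u|^2}.
\]
The least power for accuracy $\eps$ is $P^\star(\eps)=\inf\{\cP:\cE\le\eps\}$.
\end{definition}

The controllers in this infimum may depend on the plant in any way and have unlimited memory and bandwidth. The controller that we construct uses only bounds on the plant.

\begin{definition}\label{def:certificate}
For a function $W$ of $y$, let $\cG W=\nabla W\cdot g+\frac12\tr(\Sigma_2\Sigma_2\T\nabla^2W)$. The plant has a \emph{global certificate} with parameters $\sigma,d>0$, $L\ge1$, and $a,r\ge0$ if, on $\R^n$,
\begin{gather}
\|\Sigma\|\le\sigma,\qquad x\cdot\nabla_xh\ge2|x|^2,\qquad|\nabla_xh|\le2L|x|,\label{eq:cert1}\\
|f|^2+\cG W_1\le a^2|x|^2+d^2,\qquad|\nabla h|^2+\cG W_2\le4(L^2|x|^2+r),\label{eq:cert2}
\end{gather}
for tempered functions $W_1,W_2\ge0$ of $y$ whose sum is radially unbounded. If $m=n$, take $W_1=W_2=0$.
\end{definition}

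\begin{remark}
Condition \eqref{eq:cert1} does not require convexity. It implies $|x|^2\le h(x,y)-h(0,y)\le L|x|^2$, so $\cE$ measures the excess cost. Condition \eqref{eq:cert2} is a minimum-phase requirement, in which $a$ bounds the instability, $d$ the drift offset, and $r$ the roughness that the passive state adds to the cost.

A plant with an unknown constant input matrix of full rank, and a cost that is strongly convex along the inputs, takes the form \eqref{eq:plant} after a linear change of coordinates and subtraction of the minimizer along the inputs. The controller does not use these coordinates, so the control direction is unknown. The class in \cite{Guay2026} is different: it allows a state-dependent input matrix, and its certificate is regional.
\end{remark}

\section{Extremum-Seeking Controller}\label{secIV}

Let $s(\theta)=\sqrt2\col(\cos\theta,\dots,\cos m\theta)$. The phase means of $s$ and $ss\T$ are $0$ and $I_m$. Choose $\lambda,\omega>0$, an integer $p\ge1$, and smooth scalar functions $k,\delta$ such that $k\circ h$ and $\delta\circ h$ are tempered. The controller is
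\begin{equation}\label{eq:controller}
\begin{aligned}
u&=\delta(Y)s(\theta)-\lambda v,& v&=z+k(Y)s(\theta),\\
\dot z&=-\lambda v-k(Y)s'(\theta)\dot\theta,&\qquad\dot\theta&=\omega(1+Y^2+|v|^2)^p,
\end{aligned}
\end{equation}
with $\theta_0=0$ and $z_0$ chosen so that $v_0=0$. This is an ordinary differential equation driven by $Y$, and it does not differentiate the measurement. By the product rule,
\begin{equation}\label{eq:v}
\dd v=-\lambda v\,\dd t+s(\theta)\,\dd k(Y).
\end{equation}
Thus $v$ accumulates demodulated cost increments and releases them to the plant at rate $\lambda$.

Demodulation of the rate of change of the cost is familiar from proportional--integral ESC \cite{GuayDochain2017,GuayDochain2026}, and a variable frequency is used in \cite{Suttner2019}. Two features matter here. The amplitude $\delta$ does not grow with $\omega$, and the gain $k'$ will be balanced against the roughness of the cost.

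\section{Averaged Dynamics and Global Regulation}\label{secV}

By \eqref{eq:plant} and \eqref{eq:v}, the generator of $(\theta,X,v)$ is $\omega\Omega\,\partial_\theta+\mathcal L_\theta$, where $\Omega=(1+h^2+|v|^2)^p$. The coefficients of $\mathcal L_\theta$ are tempered in $(X,v)$ and are trigonometric polynomials in $\theta$. Terms linear in $s$ have zero mean, so the phase mean of $\mathcal L_\theta$ is
\begin{equation}\label{eq:Lbar}
\begin{split}
\Lb V={}&(f-\lambda v)\cdot\nabla_xV+g\cdot\nabla_yV+\tfrac12\tr(\Sigma\Sigma\T\nabla_X^2V)\\
&+(k'\delta\,\nabla_xh-\lambda v)\cdot\nabla_vV+\tfrac12k'^2q\,\Delta_vV .
\end{split}
\end{equation}
In particular,
\begin{align}
\Lb|x-v|^2&=2(x-v)\cdot(f-k'\delta\,\nabla_xh)+\|\Sigma_1\|_F^2+mk'^2q,\label{eq:Lxv}\\
\Lb|v|^2&=-2\lambda|v|^2+2k'\delta\,v\cdot\nabla_xh+mk'^2q.\label{eq:Lv}
\end{align}
The phase mean of $|u|^2$ is $m\delta^2+\lambda^2|v|^2$. The next lemma transfers inequalities for $\Lb$ to the actual closed loop on the whole state space.

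\begin{lemma}\label{lem:averaging}
Suppose that $\Lb V_*$ is bounded above for some tempered, radially unbounded $V_*(X,v)\ge0$. Let $V\ge0$ be tempered, and let $F\ge0$ be a trigonometric polynomial in $\theta$ with tempered coefficients and phase mean $\overline F$. Suppose that $\Lb V+\overline F\le G$ for a continuous $G(X,v)\ge0$. For all sufficiently large $p$ and all $\omega>0$, the closed loop does not explode, and
\begin{equation}\label{eq:transfer}
\E\int_0^TF\,\dd t\le\E V(X_0,0)+\E\int_0^TG\,\dd t+\frac{C(1+T)}\omega ,
\end{equation}
with $C$ independent of $\omega$, $T$, and the initial state. Hence $\avg F\le\avg G+C/\omega$.
\end{lemma}
\begin{proof}
The function $V_1=\int_0^\theta[\Lb V+\overline F-\mathcal L_\varphi V-F(\varphi,\cdot)]\dd\varphi$ is periodic and tempered. By Assumption~\ref{ass:smooth}, $1+h^2+|v|^2$ grows at least like a positive power of $|(X,v)|$. The first two derivatives of $\Omega^{-1}$ are bounded by $\Omega^{-1}$ times polynomials whose degrees do not depend on $p$. For large $p$, both $V_1/\Omega$ and $\mathcal L_\theta(V_1/\Omega)$ are therefore bounded, and
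\[
(\omega\Omega\,\partial_\theta+\mathcal L_\theta)\Big(V+\frac{V_1}{\omega\Omega}\Big)
=\Lb V+\overline F-F+\frac1\omega\mathcal L_\theta\frac{V_1}\Omega\le G-F+\frac C\omega .
\]
Apply Dynkin's formula up to the exit from a ball of radius $j$. With $V=V_*$, $F=0$, and constant $G$, it shows that the probability of exit before $T$ tends to zero as $j\to\infty$. For the given $V,F,G$, monotone convergence then proves \eqref{eq:transfer}.
\end{proof}

\begin{theorem}\label{thm:upper}
Let the plant have a global certificate. For $\eps>0$ and $0<\gamma\le1$, put
\[
N=m\sigma^2+2\sqrt{\eps(a^2\eps+d^2)},\qquad Q=L^2\eps+r.
\]
In \eqref{eq:controller}, take $k(Y)=KY$ and the constants
\[
K=\sqrt{\frac N{4m\sigma^2Q}},\qquad\delta=\frac{(1+\gamma)N}{2\eps K},\qquad\lambda=\frac{34L^2N}{\gamma^2\eps}.
\]
For $p$ sufficiently large, and then $\omega$ sufficiently large, the closed loop exists for all time and satisfies $\cE\le\eps$ and
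\begin{equation}\label{eq:upper}
\cP\le(1+\gamma)^2\,\frac{m^2\sigma^2QN}{\eps^2}+\frac{39L^2N^2}{\gamma^2\eps}.
\end{equation}
The same $p$ and $\omega$ give these bounds from every deterministic initial state.
\end{theorem}
\begin{proof}
Put $A=a^2\eps+d^2$ and $\kappa=K\delta$, so that $A\le N^2/(4\eps)$ and $\kappa\le N/\eps$. For a number $c\ge0$, write $F\preceq c$ if
\[
F+\cG W\le c\,(1-\alpha+\alpha|x|^2/\eps)
\]
for some $\alpha\in[0,1]$ and some nonnegative combination $W$ of $W_1,W_2$. Such relations can be added, and $c$ can be increased. We have $1\preceq1$ and $|x|^2\preceq\eps$. The certificate gives $|f|^2\preceq A$, $mK^2q\preceq N$, and $\|\Sigma_1\|_F^2\le m\sigma^2$.

Let $V_0=|x-v|^2+\gamma|v|^2$. By \eqref{eq:Lxv} and \eqref{eq:Lv},
\[
\begin{split}
\Lb V_0={}&2(x-v)\cdot f-2\kappa\,x\cdot\nabla_xh+2\kappa(1+\gamma)\,v\cdot\nabla_xh-2\gamma\lambda|v|^2\\
&+\|\Sigma_1\|_F^2+(1+\gamma)mK^2q.
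\end{split}
\]
Young's inequality and \eqref{eq:cert1} give
\begin{gather*}
2x\cdot f\le\sqrt{A/\eps}\,|x|^2+\sqrt{\eps/A}\,|f|^2,\qquad
-2v\cdot f\le\gamma\lambda|v|^2+\frac{|f|^2}{\gamma\lambda},\\
2\kappa(1+\gamma)\,v\cdot\nabla_xh\le\gamma\lambda|v|^2+\frac{16\kappa^2L^2|x|^2}{\gamma\lambda}.
\end{gather*}
Consequently,
\[
\Lb V_0+4\kappa|x|^2\preceq(2+\gamma)N+\frac{A+16\kappa^2L^2\eps}{\gamma\lambda}\le c_*:=(2+\tfrac32\gamma)N .
\]
Since $4\kappa\eps=c_*+\gamma N/2$, this means that some $V_*=V_0+W$ satisfies
\[
\Lb V_*+\big[c_*(1-\alpha)+\gamma N/2\big]\,|x|^2/\eps\le c_*(1-\alpha).
\]
Both coefficients in $W$ are positive, so $V_*$ is radially unbounded. Lemma~\ref{lem:averaging} gives nonexplosion and $\cE\le\eps$ for large $\omega$.

For the power, \eqref{eq:Lv} gives
\[
\lambda\Lb|v|^2+\lambda^2|v|^2\le4\kappa^2L^2|x|^2+\lambda mK^2q\preceq\frac{38L^2N^2}{\gamma^2\eps}.
\]
Apply Lemma~\ref{lem:averaging} with $F=|u|^2$ and use $\cE\le\eps$. This yields $\cP\le m\delta^2+38L^2N^2/(\gamma^2\eps)+C/\omega$. The term $m\delta^2$ equals the first term of \eqref{eq:upper}, and a large $\omega$ absorbs the last term. No threshold depends on the initial state.
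\end{proof}

The gains depend only on $m,\eps,\gamma$ and the certificate parameters. The thresholds for $p$ and $\omega$ depend in addition on growth bounds for the coefficients and for $W_1,W_2$. The first term of \eqref{eq:upper} is the probing power, which will be shown to be unavoidable.

\section{Information Balance on the Level Sets of the Cost}\label{secVI}

Call the plant \emph{isotropic} if $n\ge2$, $\Sigma=\sigma I_n$ with $\sigma>0$, and $h(X)=|X|^2$. The drift need not have any symmetry. A strictly increasing function of $|X|$ gives the same set of controllers, and hence the same $P^\star$.

In this section the plant is isotropic and the cost-feedback controller is arbitrary. Dividing $X$ and $u$ by $\sigma$, we take $\sigma=1$. Put $R=|X|$ and $\Theta=X/R$, and let $\cY_t$ be generated by $\xi$ and $R_{[0,t]}$. Split the drift $b_t=\col(f+u_t,g)$ into its radial and tangential parts:
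\[
\beta_t(\vartheta)=\vartheta\cdot b_t(R_t\vartheta),\qquad b_t^\perp(\vartheta)=b_t(R_t\vartheta)-\beta_t(\vartheta)\vartheta .
\]

\subsection{The conditional law of the direction}
Let $\tau_j$ be the first time at which $R_t\notin(1/j,j)$ or $t+\int_0^t|u|^2\ge j$. By Girsanov's theorem, $X$ is a Brownian motion under an equivalent measure until its drift has used any prescribed energy. It therefore never hits the origin, and $\tau_j\uparrow\infty$.

We fix $j$ and set $b=0$ after $\tau_j$, so that $\int|b|^2$ is bounded. The law $\Prob$ of $(\xi,X)$ then has density process
\[
\Lambda_t=\exp\Big(\int_0^tb\cdot\dd X-\frac12\int_0^t|b|^2\dd s\Big)
\]
with respect to the law $\Qr$ under which $X$ is a Brownian motion independent of $\xi$ \cite[Ch.~7]{LiptserShiryaev2001}. Under $\Qr$, $\dd R=\dd W+\frac{n-1}{2R}\dd t$ for a $\cY$-Brownian motion $W$.

\begin{lemma}\label{lem:filter}
On $[0,\tau_j]$, the conditional law $\pi_t$ of $\Theta_t$ given $\cY_t$ has density $\rho_t/Z_t$, where $Z_t=\int\rho_t=\E_\Qr[\Lambda_t|\cY_t]$. The function $\rho_t$ is strictly positive. It is a continuous semimartingale in every Sobolev space $H^l(\Sph)$, and
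\begin{equation}\label{eq:zakai}
\dd\rho=\Big[\frac{\Delta\rho}{2R^2}-\frac{\dv(\rho\,b^\perp)}R\Big]\dd t+\beta\rho\,\dd W .
\end{equation}
\end{lemma}
\begin{proof}
By the skew-product decomposition, $\Qr$ is realized by $X_t=R_tO_t\Theta_0$. Given $(\xi,R)$, the process $O$ is a bi-invariant Brownian motion on $SO(n)$, started at the identity and run with the clock $\int R^{-2}\dd t$. It is conditionally independent of $\Theta_0$, whose conditional density $\rho_0$ is smooth and positive.

Let $\Lambda_t(\vartheta)$ be the value of $\Lambda_t$ along the path $RO\vartheta$. The input is the same for every $\vartheta$. Bayes' formula and rotation invariance of surface measure give the asserted density, with
\[
\rho_t(\vartheta)=\E_\Qr\big[\rho_0(O_t^{-1}\vartheta)\,\Lambda_t(O_t^{-1}\vartheta)\,\big|\,\xi,R\big].
\]
Up to $\tau_j$, the semimartingale $RO$ has bounded coefficients, and every spatial derivative of $b$ has a bounded time integral of its square. The Burkholder--Davis--Gundy and Sobolev inequalities give $\E_\Qr\sup_t\|\Lambda_t\|_{H^l}^2<\infty$ for all $l$, and $\sup_{t,\vartheta}|\log\Lambda_t(\vartheta)|<\infty$ almost surely. Thus $\sup_t\|\rho_t\|_{H^l}<\infty$ and $\inf_{t,\vartheta}\rho_t(\vartheta)>0$ almost surely.

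For smooth $\varphi$ on $\Sph$, It\^o's formula gives
\[
\dd[\varphi(\Theta)\Lambda]=\Lambda\Big[\frac{\Delta\varphi}{2R^2}+\frac{b^\perp\cdot\nabla\varphi}R\Big]\dd t+\Lambda\varphi\beta\,\dd W+\Lambda\Big[\varphi\,b^\perp+\frac{\nabla\varphi}R\Big]\cdot\dd X .
\]
The last integral is driven by the angular noise and has zero conditional mean given $(\xi,R)$. Conditioning gives the weak form of \eqref{eq:zakai}, as in the usual derivation of the Zakai equation \cite{BainCrisan2009}. By the Sobolev bounds, both integrals in \eqref{eq:zakai} are well defined in every $H^l$, so the identity holds there.
\end{proof}

\subsection{A curvature-corrected Fisher information}
With $\psi=\log\rho_t$ and $c_n=(n-1)(n-3)$, define
\begin{equation}\label{eq:I}
J=\pi(|\nabla\psi|^2),\qquad I=\frac{J+c_n}{R^2},\qquad D=\frac{\pi(\|\nabla^2\psi\|_F^2)}{R^4}.
\end{equation}
An input moves the state as well as probing it, and the motion changes both $R$ and $J$. The constant $c_n$ is the one for which these changes cancel in $I$.

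\begin{proposition}\label{prop:balance}
Under $\Prob$, $\dd I=\mathfrak b\,\dd t+\varsigma\,\dd\widetilde W$, where $\widetilde W=W-\int\pi(\beta)\dd t$ is a $\cY$-Brownian motion, $\varsigma$ is $\cY$-adapted, and
\begin{equation}\label{eq:balance}
\mathfrak b=\frac{\pi(|\nabla\beta|^2)}{R^2}-D-\frac{(n-2)J}{R^4}-\frac{(n-4)I}{R^2}-\frac{2\mathcal T(b)}{R^3}.
\end{equation}
Here $\mathcal T$ is the linear functional
\[
\mathcal T(b)=\pi\big[\nabla b^\perp(\nabla\psi,\nabla\psi)+\nabla\psi\cdot\nabla\dv b^\perp+\beta|\nabla\psi|^2+2\nabla\psi\cdot\nabla\beta+c_n\beta\big].
\]
It vanishes on constant vector fields. In particular, the input makes no contribution to $\mathcal T(b)$.
\end{proposition}
\begin{proof}
We have $ZI=R^{-2}[\cJ(\rho)+c_nZ]$. Under $\Qr$,
\[
\dd R^{-2}=-2R^{-3}\dd W-(n-4)R^{-4}\dd t,\qquad\dd Z=Z\pi(\beta)\dd W.
\]
For large $l$, $\cJ$ is smooth on the open set of positive functions in $H^l$. It\^o's formula, \eqref{eq:zakai}, and Lemma~\ref{lem:variations} show that $\cJ(\rho)+c_nZ$ has drift
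\[
Z\,\pi\Big[|\nabla\beta|^2-\frac{\|\nabla^2\psi\|_F^2+(n-2)|\nabla\psi|^2}{R^2}-\frac2R\big(\nabla b^\perp(\nabla\psi,\nabla\psi)+\nabla\psi\cdot\nabla\dv b^\perp\big)\Big]
\]
and diffusion coefficient $Z\,\pi[\beta|\nabla\psi|^2+2\nabla\psi\cdot\nabla\beta+c_n\beta]$. By the product rule, including the covariation with $R^{-2}$, the $\Qr$-drift of $ZI$ is $Z\mathfrak b$. Since $Z$ is the density of $\Prob$ on $\cY$, the $\Prob$-drift of $I$ is $\mathfrak b$. Letting $j\to\infty$ removes the localization.

If $b$ is constant, then $b^\perp=\nabla\beta$, $\nabla b^\perp=-\beta\,\mathrm{Id}$, and $\dv b^\perp=\Delta\beta=-(n-1)\beta$. The terms quadratic in $\nabla\psi$ cancel, leaving
\[
\mathcal T(b)=-(n-3)\,\pi(\nabla\psi\cdot\nabla\beta)+c_n\pi(\beta).
\]
This is zero because $\pi(\nabla\psi\cdot\nabla\beta)=-\pi(\Delta\beta)=(n-1)\pi(\beta)$.
\end{proof}

\section{Actuation Limits and Optimality of Extremum Seeking}\label{secVII}

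\subsection{Fully actuated plants}

\begin{theorem}\label{thm:full}
Let $n\ge4$, $a\in\R$, and
\begin{equation}\label{eq:linear}
\dd X_t=(aX_t+u_t)\dd t+\sigma\dd B_t,\qquad Y_t=|X_t|^2 .
\end{equation}
There is a constant $C_0$, depending only on $\sigma$ and the initial law, such that every cost-feedback controller satisfies, for all $T\ge0$,
\begin{equation}\label{eq:exponential}
\E\Big[|X_T|^{-2}\exp\int_0^T\Big(2a+\frac{(n-4)\sigma^2}{|X_t|^2}-\frac{|u_t|^2}{c_n\sigma^2}\Big)\dd t\Big]\le C_0 .
\end{equation}
Consequently, for every $\eps>0$,
\begin{equation}\label{eq:lower-full}
P^\star(\eps)\ge(n-1)(n-3)\,\sigma^2\Big[2a+\frac{(n-4)\sigma^2}\eps\Big].
\end{equation}
If $|u_t|\le\bar u$, the exit time $\tau_\ell$ from the ball $\{|X|<\ell\}$ satisfies
\begin{equation}\label{eq:exit}
\Prob\{\tau_\ell>T\}\le C_0\ell^2\exp\Big[-\Big(2a+\frac{(n-4)\sigma^2}{\ell^2}-\frac{\bar u^2}{c_n\sigma^2}\Big)T\Big].
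\end{equation}
\end{theorem}
\begin{proof}
Take $\sigma=1$. Here $\beta=aR+\vartheta\cdot u$, so $|\nabla\beta|\le|u|$, and $\mathcal T(b)=aR(J+c_n)$. Since $I\ge c_n/R^2>0$, \eqref{eq:balance} gives
\[
\mathfrak b\le\frac{|u|^2}{R^2}-2aI-\frac{(n-4)I}{R^2}\le-\Big(2a+\frac{n-4}{R^2}-\frac{|u|^2}{c_n}\Big)I .
\]
The product of $I_T$ and the exponential in \eqref{eq:exponential} is thus a nonnegative local supermartingale. The Gaussian initial law gives $I_0\le C(1+R_0^2+R_0^{-2})$, which is integrable. This proves \eqref{eq:exponential} with $C_0=\E I_0/c_n$. Restricting the expectation to $\{\tau_\ell>T\}$ proves \eqref{eq:exit}.

Suppose that $\cE\le\eps$. There are $T_i\to\infty$ with $\E R_{T_i}^2\le2\eps$. Jensen's inequality in \eqref{eq:exponential} gives
\[
\frac1{c_n}\E\int_0^{T_i}|u|^2\dd t\ge2aT_i+(n-4)\,\E\int_0^{T_i}R^{-2}\dd t-\log(2\eps C_0).
\]
By Cauchy--Schwarz, $\E\int_0^{T_i}R^{-2}\dd t\ge T_i^2/\E\int_0^{T_i}R^2\dd t$. Dividing by $T_i$ and passing to the limit proves \eqref{eq:lower-full}.
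\end{proof}

\begin{corollary}\label{cor:full}
For \eqref{eq:linear} with $a\ge0$, put
\[
P_0(\eps)=n^2\sigma^2\Big(2a+\frac{n\sigma^2}\eps\Big),\qquad\eta=\frac{n\sigma^2+2a\eps}{n^2\sigma^2}.
\]
If $\eta\le1/27$, then
\begin{equation}\label{eq:sharp-full}
1-\frac8n\le\frac{P^\star(\eps)}{P_0(\eps)}\le1+14\,\eta^{1/3}.
\end{equation}
If $a>0$, the least power compatible with a finite error is
\[
\inf_{\eps>0}P^\star(\eps)=2a\sigma^2n^2\big(1+O(n^{-1/4})\big).
\]
Both upper bounds are achieved by \eqref{eq:controller}.
\end{corollary}
\begin{proof}
The lower bounds follow from \eqref{eq:lower-full}. The plant has a certificate with $L=1$, $r=0$, and any $d>0$. As $d\downarrow0$, the right side of \eqref{eq:upper} tends to $P_0[(1+\gamma)^2+39\eta/\gamma^2]$. The choice $\gamma=3\eta^{1/3}$ proves \eqref{eq:sharp-full}. For the last claim take $\eps=n^{5/4}\sigma^2/a$, for which $\eta\le3n^{-3/4}$.
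\end{proof}

In comparison, the state feedback $u=-(a+n\sigma^2/(2\eps))X$ has error $\eps$ and power $\eta P_0/4$. The minimum of this power over $\eps$ is $2a\sigma^2n$. Cost feedback thus needs asymptotically $n$ times as much power for stabilization, and $4n$ times as much for regulation with $a\eps\ll n\sigma^2$.

\subsection{Plants with a passive subsystem}
A passive state keeps the cost rough even when $x=0$. This changes the exponent of the power law.

\begin{theorem}\label{thm:passive}
Let the plant be isotropic with $1\le m<n$ and $|f(X)|\le C(1+|X|)$. Suppose that $g$ depends only on $y$ and that $y\cdot g(y)\le C-c|y|^2$. Let $\mu$ be the invariant law of $y$. Then
\begin{equation}\label{eq:sharp-passive}
\lim_{\eps\downarrow0}\eps^2P^\star(\eps)=m^3\sigma^4\Big(\int|y|^{2/3}\mu(\dd y)\Big)^3 .
\end{equation}
The limit is attained by controllers of the form \eqref{eq:controller}.
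\end{theorem}
\begin{proof}
Take $\sigma=1$. The diffusion $y$ is ergodic with bounded moments of all orders \cite{Khasminskii2012}. For continuous $F$ of polynomial growth, the time average of $\E F(y_t)$ therefore tends to $\mu(F)$, whatever the controller. Fix $0<\gamma<1$.

\emph{Lower bound.} Fix $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi(R)\le R^2$. As for any nonnegative function with bounded second derivative, $\chi'^2\le C\chi$. Consider a controller with $\cE\le\eps$ and put $e_t=\E[|x_t|^2|\cY_t]$. In this part, pointwise estimates are stated for $R$ in the support of $\chi$. Constants may depend on $\chi$ and $\gamma$, but not on $\eps$ or the controller.

Lemma~\ref{lem:hessian} gives
\begin{equation}\label{eq:Dbounds}
\sqrt D\ge\frac J{\sqrt n\,R^2}\ge\frac{I-C}{\sqrt n},\qquad\sqrt D\ge\frac{m^{3/2}}e-C .
\end{equation}
We have $|\nabla\beta|\le|u|+C$. Since the input does not contribute to $\mathcal T$, we also have $|\mathcal T(b)|\le C(1+J)$. Absorbing $CJ$ into $\gamma D+C$ in \eqref{eq:balance} yields
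\begin{equation}\label{eq:bbound}
\mathfrak b\le(1+\gamma)|u|^2/R^2-(1-\gamma)D+C .
\end{equation}

Define
\[
M=\frac{4\sqrt n\,m^{3/2}}{\gamma^2\eps},\qquad\Phi(I)=-\frac{M^2}{M+I}.
\]
Because $I\ge-C$, for small $\eps$ we have $|\Phi|\le2M$, $0<\Phi'\le1+\gamma$, $\Phi''<0$, and $\Phi'^2/|\Phi''|=|\Phi|/2$. The process $\chi(R)\Phi(I)$, taken to be zero off the support of $\chi$, is bounded. Its drift is
\[
\chi\Phi'\mathfrak b+\Big[\frac12\chi\Phi''\varsigma^2+\chi'\Phi'\varsigma\Big]+\Phi\Big[\chi'\Big(\pi(\beta)+\frac{n-1}{2R}\Big)+\frac{\chi''}2\Big].
\]
Maximizing over $\varsigma$ bounds the second term by $CM$. The input acts only on $x$, so $|\pi(\beta)|\le C+|u|\sqrt e/R$. The third term is therefore at most $CM+\gamma|u|^2+CM^2e$. By \eqref{eq:bbound}, the drift is at most
\[
(1+4\gamma)|u|^2-(1-\gamma)\chi\Phi'D+CM+CM^2e .
\]
We localize the martingale part, take expectations, and use boundedness of $\chi\Phi$. Since $\avg e\le\eps$, this gives
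\begin{equation}\label{eq:dissipation}
(1-\gamma)\avg{\chi\Phi'D}\le(1+4\gamma)\cP+C/\eps .
\end{equation}

We claim that, for small $\eps$,
\begin{equation}\label{eq:claim}
\Phi'D\ge\frac{1-\gamma}{(1+\gamma)^2}\,\frac{m^3}{(e+\gamma\eps)^2}-C .
\end{equation}
If $I\le\gamma M$, then $\Phi'\ge(1+\gamma)^{-2}$, and the second bound in \eqref{eq:Dbounds} proves the claim. If $I>\gamma M$, the first bound gives $D\ge I^2/(4n)$, and hence
\[
\Phi'D\ge\frac1{4n}\Big(\frac{MI}{M+I}\Big)^2\ge\frac{\gamma^2M^2}{16n}=\frac{m^3}{(\gamma\eps)^2}.
\]
This proves \eqref{eq:claim} in both cases.

H\"older's inequality gives
\[
\avg{\chi(R)^{1/3}}^3\le\avg{\frac{\chi(R)}{(e+\gamma\eps)^2}}(1+\gamma)^2\eps^2 .
\]
Moreover $|\chi(R)^{1/3}-\chi(|y|)^{1/3}|\le C|x|^{1/3}$, so $\avg{\chi(R)^{1/3}}\ge\mu(\chi(|y|)^{1/3})-C\eps^{1/6}$. Combining these bounds with \eqref{eq:dissipation} and \eqref{eq:claim},
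\[
\liminf_{\eps\downarrow0}\eps^2P^\star(\eps)\ge\frac{(1-\gamma)^2}{(1+4\gamma)(1+\gamma)^4}\,m^3\,\mu\big(\chi(|y|)^{1/3}\big)^3 .
\]
Letting $\chi(R)\uparrow R^2$ and $\gamma\downarrow0$ proves the lower bound.

\emph{Upper bound.} Let $w$ be smooth and positive on $[0,\infty)$, and constant outside a compact set. For large $\kappa$, use \eqref{eq:controller} with
\begin{equation}\label{eq:schedule}
k(Y)=\sqrt{\gamma+Y},\qquad\delta(Y)=\frac{\kappa\sqrt{\gamma+Y}}{w(Y)},\qquad\lambda=\kappa^{3/2}.
\end{equation}
Then $k'\delta\,\nabla_xh=\kappa x/w(Y)$ and $k'^2q\le1$. Constants now depend on $w$ and $\gamma$ but not on $\kappa$. For each $\kappa$, we choose $p$ and then $\omega$ so that the error term in each application of Lemma~\ref{lem:averaging} is at most $\kappa^{-2}$.

Let $V_0=|x-v|^2+|v|^2$. Equations \eqref{eq:Lxv} and \eqref{eq:Lv}, with Young's inequality and $\lambda\gg\kappa$, give
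\[
\Lb V_0\le-c\kappa V_0+C(1+|y|^2).
\]
Thus $V_*=V_0+C'|y|^2$ is admissible in Lemma~\ref{lem:averaging} for large $C'$. The diffusion coefficients in \eqref{eq:Lbar} are bounded, so
\[
\Lb V_0^2\le2V_0\Lb V_0+CV_0\le-c\kappa V_0^2+C(1+|y|^4)/\kappa .
\]
Hence $\avg{V_0^2}\le C/\kappa^2$, and $\avg{|x|^2}\le C/\kappa$. Next, $\Lb|v|^2\le-\lambda|v|^2+C\kappa^2|x|^2/\lambda+m$ gives $\avg{|v|^2}\le C/\lambda$.

Now take $V=w(|y|^2)|x-v|^2$. The function $\cG[w(|y|^2)]$ is bounded, and $w(|y|^2)/w(Y)\ge1-C|x|^2$. By \eqref{eq:Lxv},
\[
\Lb V+2\kappa|x|^2\le2m\,w(|y|^2)+C\big[\kappa|x|^4+\kappa|x||v|+\sqrt{V_0}\,(1+|y|)+V_0\big].
\]
The bracket has long-run average $O(\kappa^{-1/4})$. Writing $w$ for $w(|y|^2)$ under $\mu$, we obtain $\cE\le[m\mu(w)+o(1)]/\kappa$.

The map $Y\mapsto(\gamma+Y)/w(Y)^2$ is Lipschitz, and $\lambda^2\avg{|v|^2}=O(\kappa^{3/2})$. Lemma~\ref{lem:averaging} with $V=0$ and $F=|u|^2$ therefore gives
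\[
\cP\le\kappa^2\big[m\,\mu\big((\gamma+|y|^2)/w^2\big)+o(1)\big].
\]
With $\kappa=(1+\gamma)m\mu(w)/\eps$, it follows that
\[
\limsup_{\eps\downarrow0}\eps^2P^\star(\eps)\le(1+\gamma)^2m^3\,\mu(w)^2\,\mu\big((\gamma+|y|^2)/w^2\big).
\]
Let $w(Y)\uparrow(\gamma+Y)^{1/3}$ with $w\ge\gamma^{1/3}$, and then let $\gamma\downarrow0$. Dominated convergence completes the proof.
\end{proof}

In this setting, $\cE$ is exactly the long-run cost in excess of its irreducible part $\mu(|y|^2)$. State feedback achieves accuracy $\eps$ with power of order $\eps^{-1}$. The limiting design \eqref{eq:schedule} demodulates $\sqrt Y$ and probes with an amplitude proportional to $Y^{1/6}$. These two shapes do not depend on $f$ or $g$.

\begin{corollary}\label{cor:minimax}
Fix $m$ and certificate parameters with $r>0$. Over all plants, of any state dimension, that have such a certificate,
\[
\sup\ \limsup_{\eps\downarrow0}\eps^2P^\star(\eps)=m^3\sigma^4r .
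\]
The constant gains of Theorem~\ref{thm:upper} attain this value.
\end{corollary}
\begin{proof}
For the upper bound take $\gamma=\eps^{1/3}$ in \eqref{eq:upper}. For the lower bound take an isotropic plant with $f=0$ and $g=-\alpha y$, where $\alpha=(n-m)\sigma^2/(2r)$. It has the certificate $W_1=0$, $W_2=2|y|^2/\alpha$. Under $\mu$, $|y|^2$ has mean $r$ and variance $2r^2/(n-m)$. The right side of \eqref{eq:sharp-passive} thus tends to $m^3\sigma^4r$ as $n\to\infty$.
\end{proof}

\subsection{General costs and noisy sensors}
For an isotropic plant, $q=4\sigma^2Y$, so the quadratic variation of the cost reveals nothing new. For other costs, an ideal sensor may recover further functions of the state from it. The next result shows that this cannot remove the order $\eps^{-2}$ unless the sensor noise is of order $\eps^2$ or smaller. In Definition~\ref{def:controller}, we now replace $Y$ by
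\[
\dd\widetilde Y_t=h(X_t)\dd t+\nu\,\dd\widetilde B_t,\qquad\nu>0,
\]
where $\widetilde B$ is an independent Brownian motion.

\begin{theorem}\label{thm:general}
Let $m<n$ and let $\Sigma$ be constant and invertible. Let $\cK\subset\R^n$ be a compact set on which $\nabla_yh\ne0$, and let $\alpha>0$. There is $c>0$, independent of $\nu$, such that every controller with $\avg{\mathbf 1_\cK(X)}\ge\alpha$ and $\cP<\infty$ satisfies
\[
\cE^2\,(1+\cP+\nu^{-1})\ge c .
\]
\end{theorem}
\begin{proof}
We construct a displacement of $x$ that is nearly invisible to the sensor. Let $\eps>\cE$, $P=1+\cP+\nu^{-1}$, and $\tau=c_0P^{-1/2}$, where $c_0\le1$ is chosen below. Constants depend only on the plant, $\cK$, and $\alpha$. The times at which $\Prob\{X_t\in\cK\}\ge\alpha/2$ have upper density at least $\alpha/2$. By Markov's inequality in time, one of them also satisfies
\begin{equation}\label{eq:window}
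\E\int_t^{t+\tau}|u|^2\dd s\le8\tau P/\alpha,\qquad\E|x_{t+\tau}|^2\le8\eps/\alpha .
\end{equation}

On $\{X_t\in\cK\}$, let $\mathbf n$ be the unit vector along $\nabla_yh(X_t)$. Choose $\ell,c_1>0$ such that $\mathbf n\cdot\nabla_yh\ge c_1$ within distance $2\ell$ of $X_t$. Let $S$ be the first time $s\ge t$ at which $s=t+\tau$, or $|X_s-X_t|=\ell$, or $\int_t^s|u|^2=64\tau P/\alpha^2$. Set $S=t$ if $X_t\notin\cK$. By \eqref{eq:window}, the energy limit is reached with probability at most $\alpha/8$. Before $S$, the input moves $X$ by at most $8c_0/\alpha$ and the drift by at most $C\tau$, while the noise has variance of order $\tau$. For small $c_0$, the event $G=\{S=t+\tau\}$ thus has probability at least $\alpha/4$.

For small $\phi>0$ and a unit vector $\mathbf e\in\R^m$, define on $[t,S]$
\[
X'_s=X_s+\zeta_s,\qquad\zeta_s=\col\Big(\phi\,\frac{s-t}\tau\,\mathbf e,\ \eta_s\mathbf n\Big),\qquad e_s=h(X_s')-h(X_s),\qquad\dot\eta=-Pe,
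\]
with $\eta_t=0$, and put $X'=X$ before $t$. Since $h$ increases along $\mathbf n$, the discrepancy $e$ has the sign of $\eta$ once $|\eta|$ exceeds a fixed multiple of $\phi$. Hence $|\zeta|\le C\phi\le\ell$. By It\^o's formula, the drift of $e^2$ is at most
\[
-2c_1Pe^2+C\phi|e|(1+|u|+\tau^{-1})+C\phi^2 .
\]
Young's inequality, $e_t=0$, \eqref{eq:window}, and $P\le\tau^{-2}$ give
\begin{equation}\label{eq:discrepancy}
P^2\,\E\int_t^Se^2\dd s\le C\phi^2(\tau P+\tau^{-1})\le C\phi^2/\tau .
\end{equation}

Up to $S$, the pair $(X',\widetilde Y)$ solves the closed-loop equations with the same input, provided that the drifts $\Sigma^{-1}[\dot\zeta+b(X)-b(X')]$ and $-e/\nu$ are added to $B$ and $\widetilde B$. Here $b=\col(f+u,g)$. These drifts are bounded. Let $\Prob'$ be the Girsanov measure under which the shifted noises are Brownian. By \eqref{eq:discrepancy}, the relative entropy of $\Prob$ with respect to $\Prob'$ is at most $C\phi^2/\tau$. Take $\phi^2=c_2\tau$ with $c_2$ small. Pinsker's inequality then bounds the total variation distance by $\alpha/8$.

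The process $\zeta$ is recovered causally from $X'$ by solving its differential equation with $X=X'-\zeta$. Thus $S$ is a stopping time of $(\xi,X',\widetilde Y)$. The law of a closed-loop solution up to such a time is unique, because it is given by the Girsanov density \cite[Ch.~7]{LiptserShiryaev2001}. On $G$ we have $x'_{t+\tau}=x_{t+\tau}+\phi\mathbf e$. With $p_*=\Prob\{|x_{t+\tau}|\ge\phi/2\}$, it follows that
\[
p_*\ge\Prob'\big(G\cap\{|x'_{t+\tau}|\ge\phi/2\}\big)\ge\Prob\big(G\cap\{|x_{t+\tau}|<\phi/2\}\big)-\frac\alpha8\ge\frac\alpha8-p_* .
\]
Hence $8\eps/\alpha\ge\alpha\phi^2/64=cP^{-1/2}$. Letting $\eps\downarrow\cE$ proves the result.
\end{proof}

The occupation hypothesis holds automatically for small $\cE$ when $y$ is autonomous and ergodic and $\nabla_yh(0,y)\ne0$ with positive invariant probability. No matching upper bound is claimed for $\nu>0$.

\section{Optimal Confinement in a Hydrodynamic Saddle Trap}\label{secVIII}

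The trap model of \cite{Guay2026} is
\[
\dd x=(ax+d+bu)\dd t+\sigma\dd B_1,\qquad\dd y=-ay\,\dd t+\sigma\dd B_2,\qquad Y=h_0-I_0e^{-(x^2+y^2)/2},
\]
where now $a,I_0>0$, $b\ne0$, and $d$ are physical constants. The score is a strictly increasing function of $x^2+y^2$, so Theorem~\ref{thm:passive} applies with input $bu$. The law $\mu$ is centered Gaussian with variance $\sigma^2/(2a)$, and
\begin{equation}\label{eq:trap}
\lim_{\eps\downarrow0}\eps^2P^\star(\eps)=\frac{\Gamma(5/6)^3}{\pi^{3/2}}\,\frac{\sigma^6}{ab^2}\approx0.258\,\frac{\sigma^6}{ab^2}.
\end{equation}
Equivalently, the best axial mean-square error at large power $\cP$ is asymptotically $0.508\,\sigma^3/(|b|\sqrt{a\cP})$, to three digits. A position measurement would give an error of order $1/\cP$. The design \eqref{eq:schedule} attains \eqref{eq:trap} when applied to the calibrated score $-2\log[(h_0-Y)/I_0]$. It needs neither the sign of $b$ nor the exact values of $a$ and $d$.

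Theorem~\ref{thm:upper} also gives a nonasymptotic guarantee. At the nominal values $a=b=1$, $d=0.25$, $\sigma=0.05$ of \cite{Guay2026}, the calibrated plant has a certificate with $L=1$, $r=\sigma^2/2$, $W_1=0$, $W_2=2y^2$, and $|f|^2\le2x^2+1/8$. With $\gamma=0.7$, \eqref{eq:upper} gives $\cE\le10^{-5}$ at power below $610$. The nominal design of \cite{Guay2026} uses probing power $800$ and has a leading-order axial ripple energy of $0.02$. This comparison concerns power only. That design runs at the fixed frequency $200$ on the uncalibrated score, whereas Theorem~\ref{thm:upper} places no cap on the frequency.

\section{Conclusion}\label{secIX}

Regulating a diffusion from its cost alone carries an actuation price, even with a perfect sensor and a perfect model. The price is a factor of the dimension for fully actuated isotropic plants, and a change of exponent from $\eps^{-1}$ to $\eps^{-2}$ in the presence of passive noise. A sinusoidal extremum seeker attains both limits with their exact constants, and it regulates a class of unknown nonlinear plants globally over an infinite horizon. The exact constant for fully actuated plants of fixed dimension remains open, as does the optimal trade-off under a hard bandwidth limit.

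\end{document}
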